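\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{\mathbb{F}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\def\su{\sigma^{\uparrow}}
\def\sd{\sigma^{\downarrow}}

\title{The optimal error term for distance trees\\ in subsets of finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power and $d\ge2$. A distance tree is a tree whose edges carry prescribed non-zero distances from $\F_q$. We prove that a set $S\subseteq\F_q^d$ with $|S|\ge C\Delta^{1/2}q^{(d+1)/2}$ contains every distance tree with maximum degree $\Delta\le|S|^{1/1000}$ and at most $|S|-Cq^{d+1}/|S|$ vertices. The error term is optimal up to the absolute constant $C$, and depends neither on the degree nor on the number of distances used. This improves a theorem of Chakraborti and Lund, proves the weaker of their two conjectures on distance trees, and gives the error term predicted by the stronger one. The main tool is a potential function for embedding a tree in which every edge may have to lie in a different expander.
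\end{abstract}

\section{Introduction}

Fix an odd prime power $q$ and an integer $d\ge2$. The \emph{distance} between $x,y\in\F_q^d$ is $\|x-y\|=\sum_i(x_i-y_i)^2$. Iosevich and Rudnev \cite{IR} showed that all distances occur in any set of more than $2q^{(d+1)/2}$ points, and this exponent is sharp for odd $d$ \cite{HIKR}.

A \emph{distance tree} is a tree $T$ with a label from $\F_q^*$ on each edge. A set $S\subseteq\F_q^d$ \emph{contains} $T$ if some injection $V(T)\to S$ sends the ends of every edge to points whose distance is its label. Small distance paths and trees were found in \cite{BCCHIP,PSTT}. Chakraborti and Lund \cite[Theorem~1]{CL} found nearly spanning ones. They proved that if $T$ uses $t$ distances, and each distance occurs at most $\Delta_0$ times at any vertex, where $\Delta_0\ge2$, then $S$ contains $T$ provided that
\begin{equation}\label{eq:CL}
|T|\le |S|-30(t\Delta_0)^{1/2}q^{(d+1)/2}.
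\end{equation}
Here $|T|$ is the number of vertices. They made two conjectures about sets with $|S|\ge q^{(d+1)/2+o(d)}$. The stronger one \cite[Conjecture~4]{CL} says that for fixed $\Delta_0$ the error term in \eqref{eq:CL} can be replaced by $100q^{d+1}/|S|$. The weaker one \cite[Conjecture~5]{CL} asks for the error term $100q^{(d+1)/2}$ when the total degree is bounded.

\subsection{Embedding distance trees}

Our main theorem determines the order of the error term.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ with the following property. Let $S\subseteq\F_q^d$ and $2\le\Delta\le|S|^{1/1000}$, and suppose that $|S|\ge C\Delta^{1/2}q^{(d+1)/2}$. Then $S$ contains every distance tree with maximum degree at most $\Delta$ and at most
\[
|S|-(8+\eps)\frac{q^{d+1}}{|S|}-Cq
\]
vertices.
\end{theorem}

Since $q\le q^{d+1}/|S|$, the error term is always $O(q^{d+1}/|S|)$. Section~\ref{sec:constructions} shows that this cannot be improved in any dimension.

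For fixed $\Delta$, the hypotheses amount to $|S|\ge C_\Delta q^{(d+1)/2}$, so the weaker conjecture follows. Up to the value of the constant $100$, the stronger conjecture follows for all trees of total degree $q^{o(d)}$. This covers every tree in that conjecture when $d\to\infty$, because the total degree is less than $q\Delta_0$. The constant $100$ itself is obtained whenever $|S|\le cq^d$, for an absolute $c>0$. We do not prove the stronger conjecture in full, and Section~\ref{sec:remarks} describes what is left.

\subsection{Expanders and the proof of Theorem~\ref{thm:main}}

Write $\|\cdot\|_2$ for the Euclidean norm and the associated operator norm, and $\mathbf J$ for an all-ones matrix. Let $0<p<1$. A \emph{$(p,\lambda)$-family} is a collection of graphs $G_r$ on a common set $S$ of $N$ vertices, whose adjacency matrices $A_r$ satisfy $\|A_r-p\mathbf J\|_2\le\lambda$. Restricting to a subset of $S$ gives another $(p,\lambda)$-family. The indices $r$ are called \emph{colors}, and an embedding of an edge-colored tree must send edges of color $r$ to edges of $G_r$. The parameter that governs the error term is
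\[
h=\frac{\lambda^2}{p^2N}.
\]

\begin{theorem}\label{thm:general}
For every $\eps>0$ there is a constant $C$ such that, for all $\Delta\ge2$, a $(p,\lambda)$-family on $N\ge C\Delta h$ vertices contains every colored tree with maximum degree at most $\Delta$ and at most $N-(2+\eps)h-C\Delta^2p^{-1}\log^2N$ vertices.
\end{theorem}

The number of colors is unrestricted. The coefficient $2$ is best possible, and so is the hypothesis $N\ge C\Delta h$ up to the value of $C$. When $h$ is close to $1/p$, the last term dominates, and a further argument reduces it.

\begin{theorem}\label{thm:dense}
There is an absolute constant $C_1$ such that the following holds for every $0<\eps\le1$ and all sufficiently large $N$. Consider a $(p,\lambda)$-family on $N$ vertices with at most $1/p$ colors, where $p\ge N^{-0.51}$ and $ph\le N^{1/400}$. It contains every colored tree with maximum degree at most $N^{1/1000}$ and at most $N-(2+\eps)h-C_1/p$ vertices.
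\end{theorem}

The only geometric input is the following.

\begin{theorem}[\cite{IR,MMST}]\label{thm:spectrum}
For $r\ne0$, the graph that joins the points of $\F_q^d$ at distance $r$ is regular. Its degree differs from $q^{d-1}$ by at most $q^{(d-1)/2}$, and its other eigenvalues have absolute value at most $2q^{(d-1)/2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$. By Theorem~\ref{thm:spectrum}, the $q-1$ distance graphs on $S$ form a $(p,\lambda)$-family with $p=1/q$ and $\lambda=2q^{(d-1)/2}$. Here $N=|S|\ge C$, $h=4q^{d+1}/N$ and $N\ge C^2\Delta h/4$. If $ph>N^{1/400}$, then $\Delta^2p^{-1}\log^2N=o(h)$, and we apply Theorem~\ref{thm:general} with $\eps/8$. Otherwise $q^2\le q^d\le N^{1+1/400}$, and we apply Theorem~\ref{thm:dense} with $\eps/4$.
\end{proof}

To prove Theorem~\ref{thm:general}, we cut $S$ at random into parts whose size is about the error term, and use the parts one after another. Each part can be almost filled. Its leftover vertices are passed on, and are used for tree vertices of degree one or two while later parts are filled. Thus the leftovers do not accumulate. Both tasks are performed by one embedding lemma.

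\subsection{Comparison with earlier work}

The trees in \eqref{eq:CL} have maximum degree at most $\Delta=t\Delta_0$. So, for $\Delta\le|S|^{1/1000}$, Theorem~\ref{thm:main} begins to apply at the same size as \eqref{eq:CL}, up to a constant factor. For a set of positive density and a bounded-degree tree with arbitrary distances, the error term drops from order $q^{(d+2)/2}$ to order $q$. For very large degrees, \eqref{eq:CL} is not superseded.

The proof of \eqref{eq:CL} extends the method of Friedman and Pippenger \cite{FP} and Haxell \cite{Hax}. Lund and Xu \cite{LX} developed it further to embed subdivisions, again with an error term of order $t^{1/2}q^{(d+1)/2}$. For a \emph{single} distance, the error term $32q^{d+1}/|S|$ was derived in \cite[Theorem~3]{CL} from a theorem of Han and Yang \cite{HY}, assuming that $|S|\ge C_\Delta^{\sqrt{d\log q}}q^{(d+1)/2}$. Spanning trees in one regular expander have since been found under weaker spectral hypotheses, by Hyde, Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP} and then by Chen and Zhang \cite{CZ}, who need only a spectral ratio of $C\Delta^4$. These theorems concern one color, and we do not use them.

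Several ideas below are borrowed. Exponential potentials go back to Erd\H os and Selfridge \cite{ES}, and ours resembles those used in online routing \cite{AAFPW}. Covering a leftover with the help of the next random set is the principle of iterative absorption \cite{BKLO}. In Section~\ref{sec:dense}, we use Krivelevich's division into trees with many leaves and trees with long bare paths \cite{Kri}, encodings in the style of Kleitman and Winston \cite{KW}, and a way of growing and pruning trees that is related to roll-back \cite{DKN}.

\subsection{Organization of the paper}

Section~\ref{sec:potential} contains the embedding lemma, and Section~\ref{sec:induced} prepares the host graphs. Theorems~\ref{thm:general} and~\ref{thm:dense} are proved in Sections~\ref{sec:general} and~\ref{sec:dense}. Examples and open questions follow in Sections~\ref{sec:constructions} and~\ref{sec:remarks}.

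Logarithms are natural unless a base is shown. We write $\Gamma_r(x)$ for the neighborhood of $x$ in $G_r$, and put $\Gamma_r(X)=\bigcup_{x\in X}\Gamma_r(x)$, $D_r(x,Y)=|\Gamma_r(x)\cap Y|$ and $B_r=A_r-p\mathbf J$. For non-empty $Y\subseteq S$ and $\beta>0$, the inequality $\|B_r\mathbf 1_Y\|_2^2\le\lambda^2|Y|$ gives
\begin{equation}\label{eq:mix}
\#\bigl\{x\in S:\ |D_r(x,Y)-p|Y||\ge\beta p|Y|\bigr\}\le\frac{hN}{\beta^2|Y|}.
\end{equation}
We use Chernoff's bounds for both binomial and hypergeometric variables.

\section{Embedding forests with a potential function}\label{sec:potential}

Let $F$ be a rooted forest on $\{1,\dots,s\}$ in which the parent $v^-$ of each vertex $v$ is smaller than $v$. For a root put $v^-=0$, and let $X_0$ consist of one dummy point $\phi(0)$. Suppose that we are given
\begin{itemize}
\item finite sets $X_1,\dots,X_s$, each of size at least $m$;
\item an \emph{option set} $O_v(x)\subseteq X_v$ for every $v$ and every $x\in X_{v^-}$;
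\item a finite family $\Q$ of finite sets, each of size at least $\delta$, that includes all option sets.
\end{itemize}
We seek an injection $\phi$ with $\phi(v)\in O_v(\phi(v^-))$ for all $v$.

Let $P_v$ be the $X_{v^-}\times X_v$ matrix whose row $x$ is the uniform distribution on $O_v(x)$. Define $E_v$ by $E_vf=P_v(f-\bar f)=P_vf-\bar f$, where $\bar f$ is the mean of $f$ on $X_v$. Then $E_v\mathbf 1=0$, and each row of $E_v$ has norm at most $\delta^{-1/2}$. We have two ways to bound $E_v$.
\begin{enumerate}[(E1)]
\item By the Cauchy--Schwarz inequality, $\|E_v\|_2^2\le\|P_v\|_2^2$ is at most the largest column sum of $P_v$.
\item If $O_v(x)=\Gamma_r(x)\cap X_v$ for every $x$, and these sets have size at least $\delta'$, then $\|E_v\|_2\le\|B_r[X_{v^-},X_v]\|_2/\delta'$. Indeed, $\mathbf J(f-\bar f)=0$.
\end{enumerate}

Fix $0<\alpha\le1/2$, put $\kappa=12/\alpha^2$, and give each non-root $v$ a \emph{weight} $\omega_v\ge\kappa\|E_v\|_2^2$. If $u$ is $v$ or an ancestor of $v$, let $\omega(u,v)$ be the product of the weights on the path from $u$ to $v$, omitting $u$. Put
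\[
\su_v=\sum_u\omega(u,v),\qquad \sd_v=\sum_z\omega(v,z),\qquad \su=\max_v\su_v,\qquad\sd=\max_v\sd_v.
\]
Thus $\su_v=1+\omega_v\su_{v^-}$ for a non-root, and $\sd_v=1+\sum_{c^-=v}\omega_c\sd_c$. In particular, $\su,\sd\le2$ if all degrees are at most $\Delta$ and all weights are at most $1/(2\Delta)$.

\begin{lemma}\label{lem:embed}
Suppose that for each $i\ge0$ at most $w$ vertices $v$ satisfy $v^-\le i<v$, and that
\[
s\su\le\alpha^3m/200,\qquad\delta\ge800\alpha^{-3}w\sd\log(2|\Q|).
\]
Then there is a random injection $\phi$ with the following properties.
\begin{enumerate}[(i)]
\item Given $\phi(1),\dots,\phi(v-1)$, the point $\phi(v)$ is uniform on a subset of $O_v(\phi(v^-))$ of relative size at least $1-\alpha$.
\item The image of $\phi$ always contains at most $\alpha|Q|$ points of each $Q\in\Q$.
\item The law $\mu_v$ of $\phi(v)$ satisfies $\|\mu_v\|_2^2\le4\su/m+2\omega(\rho(v),v)/\delta$, where $\rho(v)$ is the root of the component of $v$.
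\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\log(2|\Q|)$ and $\ell=4\tau/\alpha\le\delta$. Once $\Phi_i=\{\phi(1),\dots,\phi(i)\}$ has been chosen, put
\[
\Psi_i=\sum_{Q\in\Q}e^{\ell|Q\cap\Phi_i|/|Q|},\qquad\psi_i=\log\frac{\Psi_i}{\Psi_0},\qquad g_i(y)=\frac1{\Psi_i}\sum_{Q\ni y}\frac{e^{\ell|Q\cap\Phi_i|/|Q|}}{|Q|}.
\]
The probability vector $g_i$ gives the current price of each point. Since $e^x\le1+2x$ on $[0,1]$,
\begin{equation}\label{eq:paid}
\psi_i\le2\ell\sum_{v\le i}g_{v-1}(\phi(v)).
\end{equation}
For $i\le j$ we have $\Psi_jg_j\ge\Psi_ig_i$ pointwise, so $\|g_j-g_i\|_1\le2(1-\Psi_i/\Psi_j)\le2(\psi_j-\psi_i)$. We will maintain $\psi_i\le\tau$. This gives $|Q\cap\Phi_i|\le2\tau|Q|/\ell=\alpha|Q|/2$ for all $Q$, and hence (ii).

To anticipate the prices that descendants will pay, define $f_v^i:X_v\to[0,\infty)$ from the leaves upward by
\[
f_v^i(x)^2=g_i(x)+\kappa\sum_{c^-=v}(E_cf_c^i)(x)^2 .
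\]
The triangle inequality in Euclidean space and $(\sqrt a-\sqrt b)^2\le|a-b|$ give
\[
(f_v^j-f_v^i)^2\le|g_j-g_i|+\kappa\sum_{c^-=v}\bigl(E_c(f_c^j-f_c^i)\bigr)^2
\]
pointwise. By induction from the leaves, for $i\le j$,
\begin{equation}\label{eq:f}
\|f_v^i\|_2^2\le\sd_v,\qquad\|f_v^j-f_v^i\|_2^2\le2\sd_v(\psi_j-\psi_i).
\end{equation}

At step $v$, write $x=\phi(v^-)$ and $f=f_v^{v-1}$. Choose $\phi(v)$ uniformly among the unused $y\in O_v(x)$ with $f(y)\le(2/\alpha)(P_vf)(x)$. If $\psi_{v-1}\le\tau$, then Markov's inequality shows that this step satisfies (i).

Suppose that $\psi_{i-1}\le\tau$. We show that $\psi_i\le\tau$. Put $a_v=f_v^{v-1}(\phi(v))^2$, and for a non-root $v$ with parent $u$ put $b_v=(E_vf_v^{u-1})(\phi(u))^2$. By definition,
\begin{equation}\label{eq:identity}
a_v=g_{v-1}(\phi(v))+\kappa\sum_{c^-=v}b_c .
\end{equation}
For a root, \eqref{eq:f} gives $a_v\le\kappa\sd/\delta$. For a non-root, write $P_vf=\bar f+E_vf_v^{u-1}+E_v(f-f_v^{u-1})$, where $f=f_v^{v-1}$. Then \eqref{eq:f} gives
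\[
a_v\le\kappa\Bigl(\frac{\sd_v}m+b_v+\frac{2\sd}\delta(\psi_{v-1}-\psi_{u-1})\Bigr).
\]
Sum over $v\le i$. Every term $\kappa b_v$ on the right is cancelled by one in \eqref{eq:identity}. There are at most $w$ roots, and $\sum_v\sd_v=\sum_v\su_v\le s\su$. An increment $\psi_j-\psi_{j-1}$ is counted only for those $v$ with $v^-\le j<v$, so at most $w$ times. Therefore
\[
\sum_{v\le i}g_{v-1}(\phi(v))\le\kappa\Bigl(\frac{s\su}m+\frac{w\sd}\delta(1+2\tau)\Bigr)\le\frac{\kappa\alpha^3}{100},
\]
and \eqref{eq:paid} gives $\psi_i\le0.96\tau$.

For (iii), a root has $\|\mu_v\|_2^2\le2/\delta$. For a non-root, (i) gives $\mu_v\le2\mu_{v^-}P_v$ pointwise. The vector $\mu_{v^-}P_v$ is the orthogonal sum of the uniform distribution on $X_v$ and $\mu_{v^-}E_v$. Hence $\|\mu_v\|_2^2\le4/m+\omega_v\|\mu_{v^-}\|_2^2$, and we iterate.
\end{proof}

We always list a rooted tree in depth-first preorder, visiting the children of a vertex in increasing order of subtree size. Suppose that it has at most $N$ vertices and maximum degree at most $\Delta$, and consider an initial segment with last vertex $z$. If $u\ne z$ lies in the segment and has a child outside it, then $u$ is an ancestor of $z$, and the subtree of $u$ is at least twice as large as that of its child leading to $z$. So at most $1+\log_2N$ vertices of the segment have a child outside it. Consequently, the forest induced by any interval of the list satisfies the first hypothesis of Lemma~\ref{lem:embed} with
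\[
w=3\Delta\log N .
\]

\section{Random induced subgraphs of expanders}\label{sec:induced}

Fix a $(p,\lambda)$-family on a set $S$ of $N$ vertices. Only the colors of the tree matter, so we assume that there are at most $N$ colors. In a rooted colored tree, let $r(v)$ be the color of the edge $v^-v$. Call a system of sets $S_v\subseteq S$ \emph{$\beta$-admissible} if $|S_v|\ge(1-\beta)N$ for all $v$, and every non-root $v$ satisfies
\[
D_{r(v)}(x,S_v)\ge(1-\beta)pN\quad(x\in S_{v^-}),\qquad D_{r(v)}(x,S)\le(1+\beta)pN\quad(x\in S_{v^-}\cup S_v).
\]

\begin{lemma}\label{lem:admissible}
Let $0<\beta\le1/2$ and $\Delta h\le\beta^3N/36$. Every rooted colored tree with maximum degree at most $\Delta$ has a $\beta$-admissible system. Each $S_v$ can be required to avoid a given set of at most $\beta N/4$ vertices.
\end{lemma}

\begin{proof}
Work from the leaves upward, keeping $|S_v|\ge(1-\beta/2)N$. By \eqref{eq:mix}, each child of $v$ excludes at most $8h/\beta^2$ vertices from $S_v$ through the first condition. Each edge at $v$ excludes at most $h/\beta^2$ through the second. The total is at most $9\Delta h/\beta^2\le\beta N/4$.
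\end{proof}

We use the following form of a theorem of Tropp.

\begin{theorem}[{\cite[Theorem~1.1]{Tro}}]\label{thm:tropp}
Let $B$ be a real symmetric matrix of order at most $N$, with entries in $[-1,1]$ and columns of norm at most $a$. Form a principal submatrix $B'$ by keeping each index independently with probability $\pi$. For $u\ge\max\{2,2\log N\}$,
\[
\bigl(\mathbb E\|B'\|_2^u\bigr)^{1/u}=O\bigl(u+a\sqrt{\pi u}+\pi\|B\|_2\bigr),
\]
with an absolute implied constant.
\end{theorem}

Let $S^r$ be the set of vertices of degree at most $2pN$ in $G_r$.

\begin{lemma}\label{lem:partition}
Let $0<\beta,\gamma\le1$ and $\xi=\gamma/20$. Let $k\ge2$ be an integer, $M=N/k$ and $\delta=pM$. Let $\mathcal Y$ be a family of at most $N^3$ subsets of $S$. If $N$ and $\delta/\log^2N$ are large enough in terms of $\beta$ and $\gamma$, then there is a partition $S=V_0\cup\dots\cup V_{k-1}$ such that the following hold for all $i,j,r$.
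\begin{enumerate}[(P1)]
\item $\bigl||Y\cap V_i|-|Y|/k\bigr|\le\beta\max\{|Y|/k,\delta\}$ for every $Y\in\mathcal Y$.
\item $\|B_r[V_i\cap S^r,V_j\cap S^r]\|_2\le\zeta\delta$, where $\zeta^2=O(h/N+\delta^{-1}\log N)$.
\item For every $L\subseteq S$ with $|L|\ge(1+\gamma)h$, at least $\xi M$ vertices $x\in V_i$ have $D_r(x,L)\ge\xi p|L|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign the vertices to parts independently and uniformly. Chernoff's bound gives (P1) with high probability. For (P2), the columns of $B_r[S^r,S^r]$ have squared norm at most $3pN$. Apply Theorem~\ref{thm:tropp} to the random set $V_i\cup V_j$, with $\pi\le2/k$ and $u=10\log N$. By Markov's inequality, the norm is $O(\sqrt{\delta\log N}+\lambda/k)$ with probability at least $1-N^{-10}$. Note that $\lambda/k=\delta\sqrt{h/N}$.

For (P3), \eqref{eq:mix} shows that at most $N/((1-4\xi)^2(1+\gamma))\le(1-2\xi)N$ vertices have $D_r(x,L)<4\xi p|L|$. Sample $n=\lceil6\log N/(\xi p)\rceil$ points of $L$ with repetition, and let $Z$ be the set of vertices that are $r$-adjacent to at least $2\xi pn$ terms of the sample. By Chernoff's bound, some sample gives
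\[
\{x:D_r(x,L)\ge4\xi p|L|\}\subseteq Z\subseteq\{x:D_r(x,L)\ge\xi p|L|\}.
\]
Over all $r$ and $L$, at most $N^{n+1}$ sets $Z$ arise, each of size at least $2\xi N$. Each has $|Z\cap V_i|<\xi M$ with probability at most $e^{-\xi M/4}\le N^{-n-4}$, and a union bound finishes the proof.
\end{proof}

\section{Recycling the leftover vertices}\label{sec:general}

Theorem~\ref{thm:general} follows from Lemma~\ref{lem:admissible} and the following rooted statement.

\begin{proposition}\label{prop:rooted}
For every $0<\gamma\le1$ there are $\beta>0$ and $C$ with the following property. Consider a $(p,\lambda)$-family on $N\ge C\Delta h$ vertices, where $\Delta\ge2$. Let $T$ be a colored tree with root $o$, maximum degree at most $\Delta$, and
\[
|T|\le N-(2+10\gamma)h-C\Delta^2p^{-1}\log^2N .
\]
If $(S_v)$ is $\beta$-admissible and $x_0\in S_o$, then $T$ has an embedding that sends $o$ to $x_0$.
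\end{proposition}

\begin{proof}
Put
\[
\xi=\frac\gamma{20},\quad\alpha=\frac\xi{16},\quad b=\frac2\gamma,\quad K=\frac{12}{\alpha^2}\cdot\frac{40b}{\xi^3},\quad\theta=\frac{\alpha^3}{1600K^2},\quad\eta=\frac{\xi\theta}{200},\quad\beta=\frac\eta4,
\]
and let $C$ be large in terms of these. The bound on $|T|$ forces $N\ge C$. Let $M_0$ be the larger of $(2+6\gamma)h$ and $C\Delta^2\log^2N/(4p)$. Apply Lemma~\ref{lem:partition} with $k=\lfloor N/M_0\rfloor$, where $\mathcal Y$ consists of $S$ and all sets $S\setminus S_v$, $\Gamma_r(x)$ and $\Gamma_{r(v)}(x)\cap S_v$. Then $M_0\le M\le(1+1/k)M_0$, and
\begin{equation}\label{eq:small}
\delta\ge C\Delta^2\log^2N/4,\qquad\Delta\zeta^2=O(1/C).
\end{equation}

Label the parts so that $x_0\in V_0$, and put $\phi(o)=x_0$. Considering the two possible values of $M_0$, we see that $|V_0|\le(1+\beta)M\le N-|T|$. We can therefore cut the list of non-root vertices into consecutive blocks of sizes $|V_1|,|V_2|,\dots$, where the last block may be shorter.

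We embed the blocks in order. Let $L$ be the unused part of $V_0\cup\dots\cup V_{i-1}$ when block $i$ begins, and let $V=V_i$. The block will be embedded in $L\cup V$, so $|L|=|V_0|-1\in[(1-2\beta)M,2M]$ at the start of every block. After each application of Lemma~\ref{lem:embed}, every embedded vertex $v$ with an unembedded child will lie in $S_v$.

Call the sets $Q(v,x)=\Gamma_{r(v)}(x)\cap S_v\cap V$, for $x\in S_{v^-}$, \emph{basic}. By (P1), they have size at least $\delta/2$, and $|V\setminus S_v|\le2\beta M$ for all $v$. Let $F$ be the forest on the first $s=\lfloor\theta M\rfloor$ vertices of the block. Steps 1--3 embed $F$ with at least $\eta M$ of its vertices in $L$, and Step 4 embeds the rest of the block in $V$. If the last block has fewer than $s$ vertices, we use only Step 4 for it.

\medskip\noindent\emph{Step 1: choosing special vertices.}
At most $w(\Delta+2)\le s/100$ vertices of $F$ have depth at most one in $F$ or have a child outside $F$. Call the others \emph{eligible}. In the rest of this step, children and siblings are counted in $F$.

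If at least $s/10$ vertices are childless, let $I$ be the set of eligible childless vertices. Otherwise fewer than $s/10$ vertices have two or more children, and fewer than $s/5$ have a sibling. So at least $s/2$ eligible vertices have exactly one child and no sibling. Divide them according to depth modulo $3$, and let $I$ be the largest class. In both cases $|I|\ge s/20$.

\medskip\noindent\emph{Step 2: defining the options.}
Let $v\in I$, and let $c$ be its child if it has one. Delete from $L$ the vertices of degree greater than $bpN$ in a color that occurs at $v$. By \eqref{eq:mix}, the resulting set $L'$ has size at least $|L|-2\gamma h$. By (P1), each of its vertices has at most $2b\delta$ neighbors in $V$ in each of these colors. If $v$ is a leaf, put $L_v=L'$. Otherwise put $\delta_0=\xi^2\delta/2$ and
\[
Z_v=\{z\in S_c\cap V:D_{r(c)}(z,L')\le16b\delta/\xi\},\qquad L_v=\{y\in L':D_{r(c)}(y,Z_v)\ge\delta_0\}.
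\]
Counting edges gives $|V\setminus Z_v|\le\xi M/4+2\beta M\le\xi M/2$. If $Y=L'\setminus L_v$ had size at least $(1+\gamma)h$, then (P3) would give at least $(\xi M/2)\xi p|Y|=\delta_0|Y|$ edges of color $r(c)$ between $Y$ and $Z_v$, contrary to the definition of $Y$. Thus, in both cases,
\[
|L_v|\ge|L|-(1+3\gamma)h\ge(1/2-2\beta)M\ge\max\{(1+\gamma)h,M/3\}.
\]
A second use of (P3) shows that
\[
Y_v=\{x\in S_{v^-}\cap V:D_{r(v)}(x,L_v)\ge\xi\delta/3\}
\]
has size at least $\xi M/2$.

Put $X_v=S_v\cap V$ for $v\notin I$, and $X_v=(S_v\cap V)\cup L_v$ for $v\in I$. Take $O_v(x)=Q(v,x)$, where for a root of $F$ we use the image of its parent in $T$. There are two exceptions. For $v\in I$, and its child $c$ if present, put
\[
O_v(x)=\Gamma_{r(v)}(x)\cap L_v\quad(x\in Y_v),\qquad O_c(y)=\Gamma_{r(c)}(y)\cap Z_v\quad(y\in L_v).
\]
Let $\Q$ consist of the option sets and the basic sets. It has at most $2N^2$ members, each of size at least $\delta_0=\xi^2\delta/2$.

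\medskip\noindent\emph{Step 3: embedding $F$.}
Call the vertices of $I$ and their children \emph{heavy}. For a heavy $v$, the degree bounds above show that the column sums of $P_v$ are at most $(2\delta+16b\delta/\xi)/\delta_0\le40b/\xi^3$. By (E1), we may take $\omega_v=K$. By (E2), (P2) and \eqref{eq:small}, every other non-root may be given weight $4\kappa\zeta^2\le1/(4K^2\Delta)$.

We claim that $\su\le4K^2$ and $\sd\le4K^2\Delta$. Going down the forest, induction gives $\su_v\le2$ if $v$ is not heavy, $\su_v\le3K$ on $I$, and $\su_v\le4K^2$ on the children of $I$. If $I$ consists of leaves, induction upward gives $\sd_v\le1+K\Delta$. In the other case, it gives $\sd_v\le2$ if $v$ has no heavy child, $\sd_v\le3K$ on $I$, and $\sd_v\le4K^2$ on the parents of $I$. This proves the claim.

By the choice of $\theta$ and \eqref{eq:small}, Lemma~\ref{lem:embed} applies with $m=M/2$ and with $\delta_0$ in place of $\delta$. Let $v\in I$ have parent $u$ and grandparent $z$. By (i),
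\[
\Pr[\phi(v)\in L]=\Pr[\phi(u)\in Y_v]\ge\mu_zP_u\mathbf 1_{Y_v}-\alpha\ge\xi/4-\alpha-e_v,\qquad e_v=|\mu_zE_u\mathbf 1_{Y_v}|.
\]
The vertex $u$ is not heavy, and $\omega_v\ge1$. So (iii) gives
\[
e_v^2\le2M\omega_u\|\mu_z\|_2^2\le64\kappa\zeta^2\su+4M\omega(\rho(v),v)/\delta_0 .
\]
Since $\sum_v\omega(\rho(v),v)\le w\sd$, the average of $e_v^2$ over $I$ is $O_\gamma(\zeta^2+w\Delta/\delta)=O_\gamma(1/C)$. Hence the expected number of vertices sent to $L$ is at least $\xi|I|/8\ge\eta M$. Fix an outcome that attains this bound. By (ii), each basic set still has at least $\delta/4$ unused vertices.

\medskip\noindent\emph{Step 4: filling $V$.}
The unused part $U$ of $V$ will now have at least $\eta M$ vertices throughout the block. We proceed in rounds, each of which embeds the next $\lfloor|U|/6400\rfloor$ vertices of the block, or all that remain. The number of rounds is $O(\log(1/\eta))$.

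Suppose that before round $j$ each basic set has at least $2^{-j-1}\delta$ vertices in $U$. Use $X_v=S_v\cap U$, which has size at least $|U|/2$, and the options $Q(v,x)\cap U$. Let $\Q$ consist of the intersections of $U$ with all basic sets. By (E2) and (P2), $\|E_v\|_2\le2^{j+1}\zeta$. As $j$ is bounded in terms of $\gamma$, \eqref{eq:small} shows that Lemma~\ref{lem:embed} applies with $1/2$ in place of $\alpha$ and with $\su,\sd\le2$. Each basic set retains half of its unused vertices, so we can continue until the block is embedded.
\end{proof}

\section{Removing the logarithmic term}\label{sec:dense}

In this section we prove Theorem~\ref{thm:dense}, with $N$ large and $\Delta=N^{1/1000}$. Note that $h\le N^{0.52}$. Put
\[
H=\lceil(2+\eps)h+C_1/p\rceil,\qquad H^*=\lfloor N^{0.003}/p\rfloor,
\]
so that $2h\le H\le H^*$. By attaching a path to a leaf, we may assume that $|T|=N-H$.

Write $T$ as a union of two trees $T_0,T_1$ that share just one vertex $o$, with $N^{0.99}\le|T_0|\le2N^{0.99}$. To do so, root $T$ anywhere, take a lowest vertex $o$ whose subtree has at least $N^{0.99}$ vertices, and add the subtrees of its children one at a time. From now on $o$ is the root.

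We will remove some leaves or paths from $T_0$, embed what remains, and then restore them. The next lemma ensures that the points of attachment behave like independent random vertices.

\begin{lemma}\label{lem:spread}
Let $S^*\subseteq S$ with $|S\setminus S^*|\le N^{0.6}$. Let $T^*$ be the union of $T_1$ and a colored tree $T_0^*$ that meets it only in $o$. Suppose that $T^*$ has maximum degree at most $\Delta$, that $|T_0^*|\le3N^{0.99}$, and that $|T^*|\le|S^*|-H^*$. Let $I$ be a set of vertices of $T_0^*$ at distance at least $10$ from each other and from $o$, each with at most $N^{0.6}$ forbidden images. Then there is a random embedding $\phi$ of $T^*$ in $S^*$ that avoids the forbidden images and satisfies
\begin{equation}\label{eq:spread}
\Pr[\phi(u)\in Y_u\text{ for all }u\in I']\le\prod_{u\in I'}\frac{1.2|Y_u|}N
\end{equation}
for all $I'\subseteq I$ and all sets $Y_u\subseteq S$.
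\end{lemma}

\begin{proof}
Let $\alpha$ be a small absolute constant. By Lemma~\ref{lem:admissible}, take an $\alpha$-admissible system for $T^*$ in $S^*$ that avoids the forbidden images, and fix $\phi(o)\in S_o$. Apply Lemma~\ref{lem:embed} to $T_0^*-o$, with $X_v=S_v$ and $O_v(x)=\Gamma_{r(v)}(x)\cap S_v$. Include in $\Q$ the corresponding sets for the vertices of $T_1$. The hypotheses hold because $\|E_v\|_2\le2\lambda/(pN)\le2N^{-0.24}$ and $pN\ge N^{0.49}$.

By (ii), the system restricts to a $3\alpha$-admissible system for $T_1$ in $S^*\setminus\phi(T_0^*-o)$. Proposition~\ref{prop:rooted}, with $\gamma=1/20$, has error term less than $H^*$ in this set. It therefore extends $\phi$ to $T_1$.

For $u\in I$, let $v_1,\dots,v_5=u$ be the last five vertices on the path from $o$ to $u$. Since $E_v\mathbf 1=0$,
\[
P_{v_1}\cdots P_{v_5}=|S_{v_1}|^{-1}\mathbf JP_{v_2}\cdots P_{v_5}+E_{v_1}\cdots E_{v_5}.
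\]
Each $P_v$ has column sums at most $(1+\alpha)/(1-\alpha)$, and the last product has norm $o(1/N)$. So all entries of $(1-\alpha)^{-5}P_{v_1}\cdots P_{v_5}$ are at most $1.2/N$.

Give $u$ the value $1.2|Y_u|/N$ until $v_1$ is embedded. When $v_j$ is the last embedded vertex among the five, give it the value $(1-\alpha)^{j-5}(P_{v_{j+1}}\cdots P_{v_5}\mathbf 1_{Y_u})(\phi(v_j))$. The five-vertex paths are disjoint, so each step changes at most one value. By (i), the product of the values over $I'$ is a supermartingale. Its final value is the indicator of the event in \eqref{eq:spread}.
\end{proof}

\subsection{Trees with many leaves}

Suppose that $T_0$ has at least $N^{0.03}/p$ leaves. Apply Lemma~\ref{lem:partition} with $k=\lfloor pN^{0.99}\rfloor$, $\beta=0.01$ and $\gamma=1$, where $\mathcal Y$ consists of $S$ and the sets $\Gamma_r(x)\cap S^r$. Then $\delta=pM\sim N^{0.01}$ and $\zeta=o(1)$. Put $W=V_0$ and $R=|W|+H^*-H$, so that $0.99M\le R\le1.02M$.

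Greedily choose $R$ leaves of $T_0$ whose parents are at distance at least $10$ from each other and from $o$. This is possible because each choice excludes at most $\Delta^{12}$ leaves. Delete the chosen leaves to obtain $T^*$. Apply Lemma~\ref{lem:spread} with $S^*=S\setminus W$ and with $I$ the set of their parents. For a leaf edge of color $r$, require the image $x$ of the parent to lie in $S^r$ and to have $D_r(x,S^r)\ge0.99pN$. By \eqref{eq:mix}, this forbids $O(h)$ images. By (P1), the set $\Gamma_r(x)\cap S^r\cap W$ has size at least $0.98\delta$. Call it the \emph{list} of the leaf.

Exactly $R+H$ vertices are unused, and they include $W$. We show that with high probability Hall's condition holds for placing the leaves on them.

A fixed set $Y$ of $H$ vertices has at most $N/2$ non-neighbors in each color, by \eqref{eq:mix}. Consider the number of leaves that cannot be placed anywhere in $Y$. Expanding its moment generating function and using \eqref{eq:spread} shows that it obeys the upper-tail Chernoff bound for $\operatorname{Bin}(R,0.6)$. So it exceeds $0.7R$ with probability at most $e^{-R/50}=o(N^{-H})$. A set $X$ of leaves that violates Hall's condition misses at least $H$ unused vertices. Thus, with high probability, every such $X$ has size $z\le0.7R\le0.75M$.

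Given such an $X$, start with $Z=\emptyset$. While the list of some leaf in $X$ has at least $\delta/20$ vertices outside $Z$, add that list to $Z$. We always have $|Z|<z$, so at most $20z/\delta$ lists are added. Each is determined by a color and a vertex, which leaves at most $(N^2+1)^{20z/\delta}\le2^z$ possibilities for $Z$. In the end, every list from $X$ has at least $0.9\delta$ vertices in $Z$, whereas $p|Z|\le0.75\delta$.

Fix $Z$ and $r$. Summing (P2) over the parts gives
\[
\sum_{x\in S^r}\bigl(D_r(x,Z\cap S^r)-p|Z\cap S^r|\bigr)^2\le k\zeta^2\delta^2z.
\]
So at most $50k\zeta^2z$ vertices $x\in S^r$ have $D_r(x,Z\cap S^r)\ge0.9\delta$. By \eqref{eq:spread}, the probability that any such $X$ exists is at most
\[
\sum_{z\ge1}\binom Rz2^z\Bigl(\frac{60\zeta^2z}M\Bigr)^z\le\sum_{z\ge1}(360\zeta^2)^z=o(1).
\]
Hall's theorem now completes the embedding.

\subsection{Trees with few leaves}

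Suppose that $T_0$ has fewer than $N^{0.03}/p$ leaves. Put $\gamma=\eps/20$ and $\Lambda=\lfloor pN^{0.95}\rfloor$. Call a path \emph{bare} if all its vertices have degree two in $T$. Deleting $o$, the leaves and the branch vertices from $T_0$ leaves $O(N^{0.03}/p)$ bare paths. Cutting these up gives at least $N^{0.99}/(2\Lambda)$ disjoint bare paths with $\Lambda$ vertices each.

We will route some of these paths through random sets of decreasing size. In the smallest sets the degrees are bounded, so Lemma~\ref{lem:embed} does not apply. Instead we keep many partial paths at once.

\paragraph{The random sets.}
Let $k$ be a large absolute constant, and put $k_i=2^{n-i}k$ for $0\le i\le n$, where $n$ is chosen so that $N^{1/300}\le k_1<2N^{1/300}$. A \emph{width} is a number of the form $1$ or $2^j+1$ with $j\ge0$. The least width $a\ge x>0$ satisfies $a-1\le2x$. Let $b_i$ be the least width that is at least $k_i/p$. Let $a_i$ be the least width that is at least $1/(k_ip)$ if $i\ge1$, and at least $\gamma h$ if $i=0$.

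For disjoint sets $W_1,\dots,W_n\subseteq S$ with $|W_i|=\lceil k_i^3/p\rceil$, put $U_i=W_i\cup\dots\cup W_n$ and $U_0=U_1$. For $0\le i<n$, call a set $X$ \emph{$(i,r)$-open} if $|\Gamma_r(X)\cap W_{i+1}|\ge k_i^2/(100p)$.

\begin{lemma}\label{lem:pools}
The sets $W_i$ can be chosen so that the following hold for every color $r$.
\begin{enumerate}[(W1)]
\item For $0\le i<n$, every $X\subseteq U_i$ with $|X|\ge1/(k_ip)$ is $(i,r)$-open.
\item For $1\le i\le n$, every $X\subseteq W_i$ with $|X|\ge k_i/p$ satisfies $|S\setminus\Gamma_r(X)|\le N/2$ and $|W_i\setminus\Gamma_r(X)|\le k_i/p$.
\item There is a set $Z_r$ of fewer than $(1+\gamma)h$ vertices such that every $X\subseteq S\setminus Z_r$ with $|X|\ge a_0$ is $(0,r)$-open.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the $W_i$ to be consecutive intervals of a uniformly random ordering of $S$. Fix $i$, and let $x$ be either $\lceil1/(k_ip)\rceil$ or $\lceil16p^{-1}\log k_i\rceil$. Since $|U_i|\le2k_i^3/p$ and there are at most $1/p\le k_ix$ colors, there are at most $(11k_i^5)^x$ ways to choose a color and $x$ positions in $U_i$.

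Expose the set $X$ of vertices in these positions one vertex at a time. Let $Y$ be the set of vertices with no $r$-neighbor among those exposed so far. Call a step bad if $|Y|\ge N/k_i^4$ and the new vertex has fewer than $p|Y|/2$ neighbors in $Y$. By \eqref{eq:mix}, each step is bad with conditional probability at most $8hk_i^4/N\le N^{-0.4}$. So at least half of the steps are bad with probability at most $2^xN^{-0.2x}$. By a union bound, with high probability all choices satisfy
\begin{equation}\label{eq:nonnbrs}
|S\setminus\Gamma_r(X)|\le\max\{k_i^{-4},e^{-px/4}\}N.
\end{equation}

Now condition on a value of $X$ that satisfies \eqref{eq:nonnbrs}. For the first value of $x$, we have $|\Gamma_r(X)|\ge N/(5k_i)$. The expected number of neighbors in $W_{i+1}\setminus X$ is then at least $k_i^2/(50p)$, so $X$ fails to be open with probability at most $e^{-k_i^2/(400p)}$. For the second value, the expected number of non-neighbors in $W_i\setminus X$ is at most $1/p$. It exceeds $k_i/(2p)$ with probability at most $2^{-k_i/(2p)}$, and also $x\le k_i/(2p)$. As $(11k_i^5)^x\le\exp(O(p^{-1}\log^2k_i))$, both (W1) and (W2) hold with probability at least $1/2$ when $k$ is large.

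For (W3), repeatedly move into $Z_r$ a set of $a_0$ new vertices that has fewer than $\gamma^2N/10$ neighbors in $S$. If this were done $\lceil(1+\gamma)h/a_0\rceil\le3/\gamma$ times, we would have at least $(1+\gamma)h$ vertices with fewer than $0.3\gamma N$ neighbors, contrary to \eqref{eq:mix}. So the process stops with $|Z_r|<(1+\gamma)h$. Every $a_0$-set outside $Z_r$ has in expectation at least $\gamma^2|W_1|/10$ neighbors in $W_1$. Since $a_0\log N=o(|W_1|)$, Chernoff's bound and a union bound give (W3) with high probability.
\end{proof}

Fix such sets. Applying (W2) inside $W_{i+1}$ gives the following rule.
\begin{enumerate}
\item[(L)] Suppose that $X$ is $(i,r_1)$-open, $Y$ is $(i,r_3)$-open, and $X$, $Y$, $W_{i+1}$ are disjoint. Suppose also that at most $k_i^2/(200p)$ vertices of $W_{i+1}$ are unavailable. Then for every $r_2$ there is a path colored $r_1,r_2,r_3$ from $X$ to $Y$ whose two inner vertices are available vertices of $W_{i+1}$.
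\end{enumerate}

The last two sets are reserved for starting and finishing paths. Put $g=\lceil2k/p\rceil$ and $\ell=\lceil\log_2g\rceil$. Given colors $r_1,\dots,r_\ell$, a \emph{fan} is an embedded rooted tree of depth $\ell$ whose edges from depth $j-1$ to depth $j$ have color $r_j$, and which has at least $g$ vertices at depth $\ell$. These are its \emph{ends}.

\begin{lemma}\label{lem:fan}
Let $W\in\{W_{n-1},W_n\}$, and let $F\subseteq W$ with $|F|\le g$. For any colors $r_1,\dots,r_\ell$, at least $g$ vertices are roots of fans in $W\setminus F$.
\end{lemma}

\begin{proof}
We define sets $Y_j\subseteq W\setminus F$ of size at least $|W|-2g$, starting with $Y_\ell=W\setminus F$. Given $Y_j$, take a largest $Z\subseteq W$ with $|Z|\le2g$ and $|\Gamma_{r_j}(Z)\cap Y_j|\le4|Z|$. By (W2) and $|W|>11g$, we have $|Z|<g$. Put $Y_{j-1}=W\setminus(F\cup Z)$. By maximality, every non-empty $X\subseteq Y_{j-1}$ with $|X|\le g$ has more than $4|X|$ neighbors of color $r_j$ in $Y_j$. Starting from any vertex of $Y_0$, we can therefore choose disjoint layers of $2^j$ vertices in $Y_j$, each contained in the neighborhood of the previous layer.
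\end{proof}

\paragraph{The schedule.}
A set $W_0$ of $H^*$ leftover vertices will be chosen later. We first write down a list of moves that depends only on the sizes of the sets. A \emph{short move} of level $i$ spends one vertex of $W_i$. A \emph{long move} of level $i$ spends two vertices of $W_{i+1}$ and then one of $W_i$. The moves are grouped into \emph{chunks} of $\lfloor\Lambda/4\rfloor$ moves, the last of which may be shorter. Right after the last move of a chunk, of level $i$ say, two more vertices of $W_{i+1}$ are spent to close it.

Put $\rho_i=9(a_i-1)$ for $i\ge1$, and $\rho_0=9(a_0-1)+\lfloor2(1+\gamma)h\rfloor$. Go through the levels $i=0,\dots,n-3$, writing $u$ for the number of unspent vertices of $W_i$.
\begin{itemize}
\item While $u>10b_i$, list moves of width $b_i$. They are short, except that the first move of a chunk is long.
\item Then, while $u>\rho_i$, list long moves of width $a_i$.
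\end{itemize}
Level $0$ has only moves of the second kind, as $H^*\le b_0$.

Let $J$ be the number of chunks. There are $O(N^{0.01}/p)$ moves. So either $J=1$, or $1/p=\Omega(N^{0.47})$ and $J=O(N^{0.08})$. In both cases,
\begin{equation}\label{eq:J}
J\le1/p,\qquad J(J-1)\log^2N=o(1/p).
\end{equation}
Level $i$ spends at most $20b_i+4J$ vertices of $W_{i+1}$, and
\begin{equation}\label{eq:room}
(20b_i+4J)+12b_i\le k_i^2/(200p).
\end{equation}
In particular, every level $i\ge1$ starts with $u>10b_i$. The total number of vertices spent is at least
\begin{equation}\label{eq:spent}
H^*+|U_1|-|U_{n-2}|-\sum_i\rho_i\ge H^*+|U_1|-(2+20\gamma)h-O(1/p).
\end{equation}
Here and below, the implied constants are absolute.

\paragraph{Embedding the rest of the tree.}
Let $f=(J-1)(\ell+1)$, which is at most $g$ by \eqref{eq:J}. Let $2^{\ell'}$ be the least power of two that is at least $10+10f\log N$. A \emph{broom} is a complete binary tree of depth $\ell'$ with a path of length $10$ attached to each leaf. The far ends of these paths are its \emph{tips}.

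Choose disjoint bare paths in $T_0-o$, one for each chunk. The interior of a chosen path is to consist, in order, of $\ell'+10$ vertices for a broom, $\ell+1$ for a fan, the vertices spent by the chunk, $\ell+1$ for a second fan, and $\ell'+10$ for a second broom. Such a path has at most $\Lambda$ vertices, so there are enough of them.

Form $T^*$ by replacing each chosen path with a single edge of any color, and rooting a broom at each of its two ends. Color the root-to-tip paths of a broom like the deleted path, read from that end. By \eqref{eq:J}, the brooms have $O(1/p)$ vertices in total. So \eqref{eq:spent} gives $|T^*|\le N-|U_1|-H^*$ if $C_1$ is large enough. Apply Lemma~\ref{lem:spread} with $S^*=S\setminus U_1$ and with $I$ the set of all tips.

Assign $W_{n-1}$ to the first broom of each path and $W_n$ to the second. Fix a broom and a subset $F$ of its assigned set with $|F|\le f$. By Lemma~\ref{lem:fan} and (W2), at least $N/2$ vertices are adjacent, in the required color, to the root of a correctly colored fan in the assigned set that avoids $F$. By \eqref{eq:spread}, all tips miss these vertices with probability at most $0.6^{2^{\ell'}}$. Since $2JN^f0.6^{2^{\ell'}}<1$, we can fix an embedding of $T^*$ in which this happens for no broom and no $F$. Let $W_0$ consist of $H^*$ unused vertices of $S^*$.

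\paragraph{Restoring the paths.}
We restore the paths one at a time. Earlier paths use at most $f$ vertices of each of $W_{n-1}$ and $W_n$. So each of the two brooms of the current path has a tip that leads to an unused fan. By (W1), the set of ends of either fan is $(i,r)$-open for all $i\le n-3$ and all $r$. It remains to join the two fans by following the chunk.

Regard the first fan as a single root. A \emph{bundle} is an embedded tree growing from this root, in which every root-to-leaf path carries out the moves made so far with the correct colors. Its leaves are its \emph{ends}, and its \emph{excess} is the number of vertices outside any one root-to-leaf path. After a move of width $a$, we will have a bundle with $a$ ends and excess at most $6(a-1)$. At level $0$, we also keep the ends outside $Z_r$, where $r$ is the next color on the path. By (W1) and (W3), any $a_i$ ends at level $i$ then form an open set for the next color.

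A bundle with $2a-1$ ends can be pruned to one with $a$ ends and at most half the excess. Indeed, order the ends by a depth-first traversal. The first $a$ ends and the last $a$ ends span two bundles that meet exactly in the path to the middle end, so their excesses add up to the original excess.

Suppose that the next move has level $i$ and width $a$. If the previous move in the chunk had larger width, prune repeatedly until there are $a$ ends, keeping a single path if $a=1$. The excess is now at most $6(a-1)$. Let $X$ be the set of ends, or the set of ends of the fan if this is the first move. We find $2a-1$ extensions one at a time. Each may start anywhere in $X$, and must otherwise avoid the bundle, the earlier extensions and the finished paths.

Apart from the number of vertices already spent, at most $12(a-1)$ vertices of $W_i\cup W_{i+1}$ are unavailable, and at most $8(a-1)$ of them lie in $W_i$. So at least $u-8(a-1)$ vertices of $W_i$ are available. There are three cases.
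\begin{itemize}
\item The move is short and follows a move of level $i$. Then $|X|=b_i$ and more than $2b_i$ vertices of $W_i$ are available, so (W2) gives an extension.
\item The move is short and follows a move of level $i-1$. Then $X$ is $(i-1,r)$-open for the required color $r$, and \eqref{eq:room} shows that it has an available neighbor in $W_i$.
\item The move is long. At least $a_i$ vertices of $W_i$ are available. At level $0$, this remains true after we exclude $Z_r\cup Z_{r'}$, where $r,r'$ are the two colors at the new end. These vertices form an open set, so (L) and \eqref{eq:room} give an extension.
\end{itemize}
Delete the branches that were not extended. The new bundle has $2a-1$ ends and excess at most $6(a-1)+3(2a-2)=12(a-1)$. One pruning restores the invariant.

After the last move of the chunk, use (L) to join an end of the bundle to an end of the second fan. Keep only the resulting path between the roots of the two brooms, and release the other vertices of the bundle and the fans. When all $J$ paths have been restored, we have an embedding of $T$. This proves Theorem~\ref{thm:dense}.\qed

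\section{Constructions}\label{sec:constructions}

The first example is a version of a construction in \cite[Section~5]{CL}, written so that it works in every dimension. Fix integers $d\ge2$ and $0\le j\le(d-2)/2$, and let $q\to\infty$. Choose a $j$-dimensional subspace $V\subseteq\F_q^{d-1}$ with $V\subseteq V^\perp$, and put
\[
X=\{x\in V^\perp:1-\|x\|\text{ is a non-square}\}\times\F_q,\qquad Y=V\times\F_q,\qquad S=X\cup Y.
\]
The induced quadratic form on $V^\perp/V$ is non-degenerate and has positive dimension, so $|S|=(1/2+o(1))q^{d-j}$. Since $\|x-v\|=\|x\|$ for $x\in V^\perp$ and $v\in V$, no point of $X$ is at distance $1$ from a point of $Y$. A tree with all distances equal to $1$ and more than $|Y|$ vertices must therefore avoid $Y$, and $|Y|=(1/2+o(1))q^{d+1}/|S|$. So the error term in Theorem~\ref{thm:main} has the right order.

The second example concerns Theorem~\ref{thm:general}. Start with a distance graph on all of $\F_q^d$, so that $N=q^d$ and $p=1/q$. Delete every edge that meets a given set of $y=\lfloor N^{0.9}\rfloor$ vertices. Any graphs obtained in this way form a $(p,\lambda)$-family with
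\[
\lambda=2q^{(d-1)/2}+py+p\sqrt{yN},\qquad h=(1+o(1))y.
\]
Take two colors whose isolated sets are disjoint. A path that alternates between them misses at least $2y-2$ vertices, so the coefficient $2$ cannot be lowered. Next take $\Delta=\lceil N/y\rceil$ colors whose isolated sets cover all vertices. The star with one edge of each color does not embed, although $N=(1+o(1))\Delta h$. So a hypothesis of the form $N\ge C\Delta h$ is needed, and in a general family it must involve the total degree.

\section{Concluding remarks}\label{sec:remarks}

Two parts of \cite[Conjecture~4]{CL} remain open. The first is the value of the constant for sets of positive density, where our term $Cq$ exceeds $100q^{d+1}/|S|$. That term is needed only for trees with few leaves.

The second concerns fixed $d$ and trees whose total degree is a power of $q$, although each distance occurs boundedly often at each vertex. Applied to a star, the conjecture says that every set of $q^{(d+1)/2+o(1)}$ points has a point from which all non-zero distances occur. This is known for sets of size $Cq^{(d+2)/2}$ \cite[Proposition~2]{CL}, and we do not know whether it is true at the smaller size. The last example in Section~\ref{sec:constructions} shows that a proof would have to use more than the spectra of the individual distance graphs.

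\end{document}
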